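\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title[Partial colorings of Kneser graphs]{Partial colorings of Kneser graphs and face numbers of non-embeddable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the chromatic number of the Kneser graph $KG(n,k)$, where $k\ge 3$ and $n\ge 2k$, cannot be decreased by deleting fewer than $e^{k-2}/\binom k2$ vertices. This proves a conjecture of Kiselev and Kupavskii with the base $e=2.718\ldots$, while no base greater than $3$ is possible. By the same method, every $d$-dimensional complex, $d\ge 3$, with fewer than $e^d/(d+1)$ faces of dimension $d$ is shown to embed in $\mathbb R^{2d}$.
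\end{abstract}

\subjclass[2020]{05C15, 05D05, 55M20, 57Q35}
\keywords{Borsuk-Ulam theorem, Kneser graphs, intersecting families, van Kampen obstruction}

\maketitle

\section{Introduction}

We begin with two classical consequences of the Borsuk-Ulam theorem, whose quantitative versions are the subject of this paper. Put $[n]=\{1,\ldots,n\}$. The \emph{Kneser graph} $KG(n,k)$ has the $k$-subsets of $[n]$ as vertices, two of them being adjacent if they are disjoint. Its independent sets are the \emph{intersecting} families, in which every two members meet. The first result is from~\cite{lov1978}.

\begin{thm*}[The Lov\'asz-Kneser theorem]
If $n\ge 2k$, then the chromatic number of $KG(n,k)$ equals $n-2k+2$.
\end{thm*}

Thus any $n-2k+1$ intersecting families miss some $k$-set, and one may ask how many $k$-sets they have to miss. This is the last nontrivial case of a question of Erd\H os and Hajnal on unions of intersecting families, see~\cite{nw2026} for its history.

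\begin{defn}
For $n\ge 2k$ let $D(n,k)$ be the least number of $k$-subsets of $[n]$ left uncovered by $n-2k+1$ intersecting families. Equivalently, it is the least number of vertices whose deletion decreases the chromatic number of $KG(n,k)$.
\end{defn}

For $n\ge 3k-2$ there is the following example, see~\cite{kk2022,nw2026}. Split $[n]$ into $k-1$ triples, one spare point, and $n-3k+2$ other points. For each triple take the family of $k$-sets containing at least two of its points. For each of the other points take the family of $k$-sets containing it. An uncovered set consists of the spare point and one point of each triple, so
\begin{equation}
\label{upper}
D(n,k)\le 3^{k-1}.
\end{equation}

In their work on random Kneser graphs, Kiselev and Kupavskii~\cite[Section~2.1]{kk2022} asked for a lower bound of the same kind, and suggested that the correct base is $3$.

\begin{conj*}[Kiselev, Kupavskii]
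There is an absolute constant $c>1$ such that $D(n,k)\ge c^k$ for all $k\ge 2$ and $n\ge 2k$.
\end{conj*}

The difficulty lies in the uniformity in $n$. Averaging over the copies of the Schrijver graph~\cite{sch1978} gives an exponential bound for $n=O(k)$, but this bound tends to $1$ when $k$ is fixed and $n$ grows. Naserasr and Wang~\cite{nw2026} have recently proved that $D(n,k)\ge 2k$ for $k\ge 3$ and $n\ge 2k+1$. They also determined $D(2k+1,k)$, and conjectured that (\ref{upper}) is an equality.

The second result is from~\cite{vk1933}.

\begin{thm*}[Van Kampen's theorem]
The join of $d+1$ three-point sets is a $d$-dimensional simplicial complex that does not embed in $\mathbb R^{2d}$.
\end{thm*}

This complex has $3^{d+1}$ faces of dimension $d$, and again one may ask how many faces are necessary. The two questions are related through the deleted joins, as in Sarkaria's method~\cite{sar1991,mat2003}. The relevance of deleted joins to $D(n,k)$ is pointed out in~\cite{kk2022}, where it is credited to Frick.

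For both questions we obtain a lower bound with the base $e$. We do not reach the base $3$, and the exact value of $D(n,k)$ remains open.

The results are stated in Section~\ref{statements}. Section~\ref{topology} contains the topological tools. In Section~\ref{function} we associate to a family of sets a function on the cube and estimate its Morse indices. The proofs are completed in Section~\ref{proofs}.

\section{Theorems on colorings and embeddings}
\label{statements}

\begin{thm}
\label{kneser}
For all $k\ge 3$ and $n\ge 2k$
$$
D(n,k)\ge \frac{e^{k-2}}{\binom k2}.
$$
\end{thm}

\begin{cor}
\label{kkconj}
The Kiselev-Kupavskii conjecture is true. Moreover, for every $1<c<e$ there is $k_0$ such that $D(n,k)\ge c^k$ for all $k\ge k_0$ and $n\ge 2k$.
\end{cor}

To state the results on embeddings we need two definitions. All complexes are finite.

\begin{defn}
The \emph{deleted product} $\widetilde K$ of a simplicial complex $K$ is the union of the products $\sigma\times\tau$ over the pairs of disjoint faces of $K$. The group $Z_2$ acts freely on it by exchanging the factors.
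\end{defn}

\begin{defn}
For a free $Z_2$-complex $X$ denote by $\eu_m(X)$ the Euler class of the vector bundle $X\times_{Z_2}\mathbb R^m\to X/Z_2$, where $Z_2$ acts on $\mathbb R^m$ by the change of sign. The coefficients are the integers, twisted by the orientation of the bundle.
\end{defn}

\begin{thm}
\label{euler}
Let $r\ge 1$. If a simplicial complex $K$, of any dimension, has fewer than $e^r$ faces with exactly $r$ vertices, then $\eu_{2r}(\widetilde K)=0$.
\end{thm}

\begin{cor}
\label{embed}
Let $d\ge 3$. Every $d$-dimensional simplicial complex with fewer than $e^d/(d+1)$ faces of dimension $d$ has a piecewise linear embedding in $\mathbb R^{2d}$.
\end{cor}

Theorems~\ref{kneser} and~\ref{euler} are deduced from one statement about odd maps of a ball to the cube. We write $B^p$ for the closed unit ball of $\mathbb R^p$, and $S^{p-1}$ for its boundary with the antipodal involution.

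\begin{defn}
For $x\in\mathbb R^n$ let $x^+$ and $x^-$ be the vectors with coordinates $\max(x_u,0)$ and $\max(-x_u,0)$. The disjoint sets $\supp x^+$ and $\supp x^-$ are the \emph{sides} of $x$. The \emph{mass} of $x$ is
$$
\mu(x)=\max\Bigl(\sum_u x_u^+,\ \sum_u x_u^-\Bigr).
$$
\end{defn}

\begin{defn}
Let $\mathcal G$ be a family of $r$-subsets of $[n]$. A point $x\in[-1,1]^n$ is \emph{$\mathcal G$-complete} if $\sum_u x_u^+=\sum_u x_u^-=r$, and all $r$-subsets of each side of $x$ belong to $\mathcal G$.
\end{defn}

\begin{thm}
\label{ball}
Let $r\ge 1$ and $p=n-2r\ge 1$. Let $\mathcal G$ be a family of $r$-subsets of $[n]$ with $|\mathcal G|<e^r$. Then there is a continuous odd map $\gamma: B^p\to(-1,1)^n$ such that

1) $\mu(\gamma(y))>r$ for every $y\in S^{p-1}$;

2) no point of $\gamma(B^p)$ is $\mathcal G$-complete.
\end{thm}

\section{Topological lemmas}
\label{topology}

We use the Borsuk-Ulam theorem in the following standard form, see~\cite[\S4]{dei1985}.

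\begin{lem}[Borsuk's theorem for symmetric domains]
\label{borsuk}
Let $\Omega\subset\mathbb R^p$ be a bounded open set with $0\in\Omega=-\Omega$. Then every continuous odd map $\partial\Omega\to\mathbb R^{p-1}$ has a zero.
\end{lem}

The next lemma is a routine consequence of Morse theory. Drawing topological conclusions from a uniform bound on the indices of critical points is an idea familiar from the proof of the Lefschetz theorem by Andreotti and Frankel, see~\cite[\S7]{mil1963}. By the \emph{index} of a critical point, possibly degenerate, we mean the largest dimension of a subspace on which the Hessian is negative definite.

\begin{lem}
\label{deform}
Let $N$ be a closed smooth manifold with a smooth involution, and let $E:N\to[0,\infty)$ be an invariant function of class $C^2$. Suppose that every critical point with $E>0$ has index at least $p$. Let $a,b>0$, and suppose that the involution has no fixed points in $\{E<b\}$. Then every equivariant map $S^{p-1}\to\{E<b\}$ is equivariantly homotopic, inside $\{E<b\}$, to a map with image in $\{E<a\}$.
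\end{lem}

\begin{proof}
The quotient $Q=\{E<b\}/Z_2$ is a smooth manifold. The function $E$ descends to $Q$, and the sets $\{E\le c\}$ with $c<b$ are compact. The given map descends to a map $g:\mathbb RP^{p-1}\to Q$. Take $\delta>0$ such that $4\delta<a$, $6\delta<b$, and $E\circ g<b-4\delta$.

Approximate $E$ in the strong $C^2$ topology by a smooth Morse function $F$ on $Q$, with $|F-E|<\delta$ everywhere, see~\cite[Chapters~2 and~6]{hir1976}. If the approximation is close enough, then all critical points of $F$ in the compact set $\{\delta\le E\le b-\delta\}$ have index at least $p$. Indeed, a limit of critical points of closer and closer approximations is a critical point of $E$, and being negative definite on a given subspace is an open condition.

Choose regular values $\alpha\in(2\delta,3\delta)$ and $\beta\in(b-3\delta,b-2\delta)$ of $F$. The set $\{F\le\beta\}$ is compact and contains the image of $g$. All critical points in $F^{-1}[\alpha,\beta]$ have index at least $p$. So, up to homotopy, $\{F\le\beta\}$ is obtained from $\{F\le\alpha\}$ by attaching cells of dimension at least $p$, see~\cite[\S3]{mil1963}. Since $\dim\mathbb RP^{p-1}<p$, the map $g$ is homotopic in $Q$ to a map into $\{F\le\alpha\}\subseteq\{E<a\}$.

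Lift this homotopy to the double covers, starting from the given map. The lift is equivariant by the uniqueness of lifting.
\end{proof}

The following fact is also standard. It is needed only for Theorem~\ref{euler}.

\begin{lem}
\label{join}
Let $X$ be a non-empty finite free $Z_2$-complex, let $m,p\ge 1$, and let $J$ be the join $X*S^{p-1}$. If there is an equivariant map $J\to\mathbb R^{m+p}\setminus\{0\}$, then $\eu_m(X)=0$.
\end{lem}

\begin{proof}
The map gives a nowhere zero section, so $\eu_{m+p}(J)=0$. The complement of $\mathbb RP^{p-1}$ in $J/Z_2$ is the total space of $X\times_{Z_2}\mathbb R^p$. The Thom class $U\in H^p(J/Z_2,\mathbb RP^{p-1})$ of this bundle is mapped to $\eu_p(J)$ in the absolute cohomology. The Thom isomorphism takes $\eu_m(X)$ to
$$
U\cdot\eu_m(J)\in H^{m+p}(J/Z_2,\mathbb RP^{p-1}),
$$
and the image of this class in $H^{m+p}(J/Z_2)$ is $\eu_{m+p}(J)=0$. The group $H^{m+p-1}(\mathbb RP^{p-1})$ vanishes for any coefficients, so in degree $m+p$ the map from the relative to the absolute cohomology is injective. Hence $\eu_m(X)=0$.
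\end{proof}

\section{A function on the cube and its critical points}
\label{function}

In this section $r\ge 1$, $n>2r$, and every $r$-subset $A\subset[n]$ is given a weight $\omega(A)>0$.

Consider the even function
$$
V(\theta)=|\theta|-1+e^{-|\theta|}
$$
of class $C^2$ on the real line. Its derivative $x=V'(\theta)=\sgn\theta\cdot(1-e^{-|\theta|})$ is an odd homeomorphism of $\mathbb R$ onto $(-1,1)$, and
\begin{equation}
\label{second}
V''(\theta)=1-|x|.
\end{equation}
For $i\in\{-1,0,1\}$ put $h_i(x)=e^{i\theta-V(\theta)}$. Explicitly,
\begin{equation}
\label{explicit}
h_i(x)=(1-x)^{1-i}e^{x}\quad (x\ge 0),\qquad h_i(x)=(1+x)^{1+i}e^{-x}\quad (x\le 0).
\end{equation}
These formulas extend $h_i$ continuously to $[-1,1]$. We have $h_i(-x)=h_{-i}(x)$, $h_i(0)=1$, $h_1(1)=e$, and $h_0(1)=h_{-1}(1)=0$.

\begin{defn}
For $x\in[-1,1]^n$ put
\begin{equation}
\label{defE}
E(x)=\sum_{A,B}\omega(A)\,\omega(B)\prod_{u=1}^n h_{1_A(u)-1_B(u)}(x_u),
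\end{equation}
where $A$ and $B$ run independently over the $r$-subsets of $[n]$, and $1_A$ is the indicator of $A$.
\end{defn}

The function $E$ is continuous, even, and non-negative, and $E(0)=\left(\sum_A\omega(A)\right)^2$. We start with two lower estimates.

\begin{lem}
\label{positive}
If $\mu(x)\le r$, then $E(x)>0$.
\end{lem}

\begin{proof}
At most $r$ coordinates of $x$ equal $1$, and at most $r$ equal $-1$. Since $n\ge 2r$, there are disjoint $r$-sets $A\supseteq\{u:x_u=1\}$ and $B\supseteq\{u:x_u=-1\}$. The corresponding term of (\ref{defE}) is positive.
\end{proof}

\begin{lem}
\label{complete}
If $\omega(A)=1$ for all $A\in\mathcal G$, then $E(x)\ge e^{2r}$ at every $\mathcal G$-complete point $x$.
\end{lem}

\begin{proof}
Let $\sigma_l$ be the elementary symmetric polynomial of degree $l$, with $\sigma_0=1$. We recall the well-known fact that $\sigma_l(z)\ge 1$ whenever $z\in[0,1]^m$ has the integer sum of coordinates $l$. Indeed, if $z$ is not integral, then it has two non-integral coordinates, say $z_1$ and $z_2$. When their sum and the other coordinates are fixed, $\sigma_l$ is a non-decreasing function of $z_1z_2$. So we can move $z_1$ and $z_2$ apart until one of them is integral, without increasing $\sigma_l$. Repeating this, we arrive at a vector of $l$ ones and $m-l$ zeros, where $\sigma_l=1$.

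Now let $S=\supp x^+$ and $T=\supp x^-$. Keep in (\ref{defE}) only the terms with $A\subseteq S$ and $B\subseteq T$. By (\ref{explicit}),
$$
E(x)\ge e^{\sum_u|x_u|}\cdot\sigma_{|S|-r}\bigl((1-|x_u|)_{u\in S}\bigr)\cdot\sigma_{|T|-r}\bigl((1-|x_u|)_{u\in T}\bigr).
$$
The first factor equals $e^{2r}$. The arguments of the other two factors have the sums $|S|-r$ and $|T|-r$, so these factors are at least $1$.
\end{proof}

To apply Lemma~\ref{deform} we replace the cube by a closed manifold. For $t\in\mathbb RP^1=\mathbb R\cup\{\infty\}$ put
$$
x(t)=t^2-1\quad(|t|\le 1),\qquad x(t)=1-t^{-2}\quad(|t|\ge 1).
$$
For $t\ne 0,\infty$ the number $\theta=2\ln|t|$ is a smooth local coordinate, and $x(t)=V'(\theta)$. The functions $h_i(x(t))$ are of class $C^2$ on $\mathbb RP^1$. Away from $0$ and $\infty$ this follows from their definition, and near $0$ and $\infty$ it follows from (\ref{explicit}).

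Let $N=(\mathbb RP^1)^n$, and let $\pi:N\to[-1,1]^n$ be the map $x(t)$ applied to each coordinate. Then $E\circ\pi$ is of class $C^2$. The involution $(t_u)\mapsto(1/t_u)$ of $N$ is taken by $\pi$ to $x\mapsto -x$, and all its fixed points are in $\pi^{-1}(0)$.

The next lemma is the main step of the proof. It rests on counting the large eigenvalues of a covariance matrix by its trace. Estimates for such matrices are a common tool in the study of exponentially tilted measures on the discrete cube, see for example~\cite{eld2020}.

\begin{lem}
\label{index}
Every critical point of $E\circ\pi$ with a positive value has index at least $n-2r$.
\end{lem}

\begin{proof}
Let $x$ be the image of the critical point under $\pi$. Put $I_\pm=\{u:x_u=\pm1\}$ and $I=[n]\setminus(I_+\cup I_-)$. Fix the coordinates $t_u$ with $u\notin I$, and use $\theta=(\theta_u)_{u\in I}$ as local coordinates on the resulting submanifold. It suffices to estimate the index of the restriction to this submanifold.

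A term of (\ref{defE}) is nonzero there if and only if $A\in\mathcal A$ and $B\in\mathcal B$, where
$$
\mathcal A=\{A: I_+\subseteq A,\ A\cap I_-=\emptyset\},\qquad \mathcal B=\{B: I_-\subseteq B,\ B\cap I_+=\emptyset\}.
$$
Both families are non-empty, because $E(x)>0$. Writing $\theta(A)=\sum_{u\in A\cap I}\theta_u$, we obtain
$$
\ln E=|I_+|+|I_-|+\ln\sum_{A\in\mathcal A}\omega(A)e^{\theta(A)}+\ln\sum_{B\in\mathcal B}\omega(B)e^{-\theta(B)}-\sum_{u\in I}V(\theta_u).
$$
Passing to the logarithm does not change the critical points or their indices.

Let $A\in\mathcal A$ and $B\in\mathcal B$ be random sets, with probabilities proportional to the terms of these two sums at the critical point. For $u\in I$ put $q_u=\Pr(u\in A)$ and $q'_u=\Pr(u\in B)$. The vanishing of the gradient means that
\begin{equation}
\label{critical}
q_u-q'_u=x_u\qquad(u\in I).
\end{equation}
The Hessian of $\ln E$ equals $C-\Delta$. Here $C$ is the sum of the covariance matrices of $(1_A(u))_{u\in I}$ and $(1_B(u))_{u\in I}$, and by (\ref{second}) $\Delta$ is the diagonal matrix with the positive entries $1-|x_u|$. From (\ref{critical}) we get
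$$
C_{uu}=q_u+q'_u-\bigl(q_u^2+(q'_u)^2\bigr)\le q_u+q'_u-\bigl|q_u^2-(q'_u)^2\bigr|=(q_u+q'_u)(1-|x_u|).
$$
So the positive semidefinite matrix $\Delta^{-1/2}C\Delta^{-1/2}$ has trace at most
$$
\sum_{u\in I}(q_u+q'_u)=(r-|I_+|)+(r-|I_-|)=2r-n+|I|.
$$
Hence at most $2r-n+|I|$ of its $|I|$ eigenvalues are greater than or equal to $1$, and at least $n-2r$ of them are less than $1$. Therefore $C-\Delta$ is negative definite on a subspace of dimension $n-2r$.
\end{proof}

\section{Proofs of the theorems on colorings and embeddings}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{ball}]
Give the weight $1$ to the members of $\mathcal G$. Give the other $r$-sets a positive weight, so small that $\sum_A\omega(A)<e^r$. Then
$$
b=E(0)<e^{2r}.
$$
Let $a$ be the minimum of $E$ on the compact set $\{x\in[-1,1]^n:\mu(x)\le r\}$. It is positive by Lemma~\ref{positive}.

Near the point $(1,\ldots,1)\in N$ the involution has the form $\theta\mapsto-\theta$. So this point is critical for $E\circ\pi$, and by Lemma~\ref{index} its index is at least $p$. In the coordinates $\theta$ take a small ball centered at $0$ in a $p$-dimensional subspace where the Hessian is negative definite. This gives an equivariant map $B^p\to N$ with $E\circ\pi\le b$ on the ball and $E\circ\pi<b$ on its boundary.

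All fixed points of the involution are on the level $b$. By Lemmas~\ref{deform} and~\ref{index}, the boundary sphere can be deformed equivariantly inside $\{E\circ\pi<b\}$ to a map into $\{E\circ\pi<a\}$. Attach this homotopy to the ball as a collar, and compose with $\pi$. We obtain an odd map $\gamma_0:B^p\to[-1,1]^n$ with $E\circ\gamma_0\le b$ everywhere, and with $E\circ\gamma_0<a$ on $S^{p-1}$. By the choice of $a$, we have $\mu\circ\gamma_0>r$ on $S^{p-1}$.

Put $\gamma=(1-\varepsilon)\gamma_0$. By compactness, for small $\varepsilon>0$ we still have $\mu\circ\gamma>r$ on $S^{p-1}$ and $E\circ\gamma<e^{2r}$ on $B^p$. The image of $\gamma$ lies in the open cube, and by Lemma~\ref{complete} it contains no $\mathcal G$-complete point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kneser}]
Put $j=n-2k+1$ and $r=k-2$, so that $p=n-2r=j+3$. Let $\mathcal F_1,\ldots,\mathcal F_j$ be intersecting families of $k$-subsets of $[n]$, and let $\mathcal U$ be the family of uncovered $k$-sets. Assume that $\binom k2|\mathcal U|<e^r$. Let $\mathcal G$ consist of the $r$-sets contained in some member of $\mathcal U$. Then $|\mathcal G|<e^r$, and Theorem~\ref{ball} gives a map $\gamma$.

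The set $\Omega=\{y\in B^p:\mu(\gamma(y))<r\}$ is symmetric, contains $0$, and misses $S^{p-1}$, so it is open in $\mathbb R^p$. On the compact symmetric set $M=\gamma(\partial\Omega)$ we have $\mu=r$. Consider the continuous odd functions
$$
f_0(x)=\sum_u x_u,\qquad f_i(x)=\sum_{A\in\mathcal F_i}\prod_{u\in A}x_u^+-\sum_{A\in\mathcal F_i}\prod_{u\in A}x_u^-\quad(i=1,\ldots,j).
$$
The sides of $x$ are disjoint and $\mathcal F_i$ is intersecting, so at most one of the two sums in $f_i$ is nonzero. Hence $f_i(x)=0$ if and only if neither side of $x$ contains a member of $\mathcal F_i$.

Let $R\subseteq M$ be the set of common zeros of $f_0,\ldots,f_j$, and let $x\in R$. Then $\sum_u x_u^+=\sum_u x_u^-=k-2$ and all $|x_u|<1$, so each side of $x$ has at least $k-1$ elements. All $k$-subsets of each side belong to $\mathcal U$. Call a side \emph{bad} if it has an $r$-subset outside $\mathcal G$. Since $x$ is not $\mathcal G$-complete, it has a bad side. A bad side has exactly $k-1$ elements, because in a larger side every $r$-subset extends to a member of $\mathcal U$.

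We claim that the bad sides, together with their signs, are locally constant on $R$. Let $x'\in R$ be close to $x$, let $S$ be a side of $x$, and let $S'$ be the side of $x'$ of the same sign. Then $S\subseteq S'$. If one of these two sets is bad, then $S'$ is bad. In this case $|S'|=k-1\le|S|$, so $S=S'$, which proves the claim.

Fix a linear order on the subsets of $[n]$. For $x\in R$ take the first of its bad sides in this order. Put $s(x)=1$ if this side is $\supp x^+$, and $s(x)=-1$ if it is $\supp x^-$. The function $s$ is continuous and odd on the closed set $R$. Extend it continuously to $M$ by the Tietze theorem, and let $f_{j+1}$ be the odd part of the extension. Then $f_{j+1}=s\ne 0$ on $R$.

Thus $(f_0,\ldots,f_{j+1})\circ\gamma$ is a continuous odd map from $\partial\Omega$ to $\mathbb R^{j+2}=\mathbb R^{p-1}$ without zeros. This contradicts Lemma~\ref{borsuk}.
\end{proof}

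\begin{proof}[Proof of Corollary~\ref{kkconj}]
The second claim is immediate from Theorem~\ref{kneser}. For the first claim it remains to check that $D(n,k)\ge 2$ for all $k\ge 2$, since then the finitely many small values of $k$ are covered by taking $c$ close to $1$. By Schrijver's theorem~\cite{sch1978}, the $k$-sets without two cyclically consecutive elements induce a subgraph with the chromatic number $n-2k+2$. This subgraph misses the vertex $[k]$. Since $KG(n,k)$ is vertex-transitive, deleting any single vertex does not change its chromatic number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euler}]
We may assume that $\widetilde K$ is non-empty. Realize $K$ as a subcomplex of the standard simplex in $\mathbb R^n$ for some $n>2r$, and put $p=n-2r$. The map $(v,w)\mapsto v-w$ identifies $\widetilde K$ equivariantly with the set of those $z\in\mathbb R^n$ for which $\sum_u z_u^+=\sum_u z_u^-=1$ and both sides are faces of $K$. Let $\mathcal G$ be the family of faces with $r$ vertices, and take $\gamma$ from Theorem~\ref{ball}.

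The join $\widetilde K*S^{p-1}$ is equivariantly homeomorphic to
$$
J=\{(\lambda z,y): z\in\widetilde K,\ 0\le\lambda\le 1,\ y\in B^p,\ \max(\lambda,|y|)=1\}.
$$
Consider the odd map
$$
J\to\mathbb R^n,\qquad (\lambda z,y)\mapsto\gamma(y)-r\lambda z.
$$
It has no zeros with $|y|=1$, since there $\mu(\gamma(y))>r\ge\mu(r\lambda z)$. It has no zeros with $\lambda=1$, since the equality $\gamma(y)=rz$ would make $\gamma(y)$ a $\mathcal G$-complete point. Lemma~\ref{join} with $m=2r$ now gives $\eu_{2r}(\widetilde K)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{embed}]
We use the van Kampen-Shapiro-Wu criterion: for $d\ge 3$ a $d$-dimensional complex $K$ has a piecewise linear embedding in $\mathbb R^{2d}$ if and only if its van Kampen obstruction $\eu_{2d}(\widetilde K)$ is zero. See~\cite{mel2009} for the criterion in this form.

Let $L\subseteq K$ be the union of the $d$-dimensional faces. Each of them has $d+1$ faces with $d$ vertices, so $L$ has fewer than $e^d$ such faces. By Theorem~\ref{euler}, $\eu_{2d}(\widetilde L)=0$. All $2d$-dimensional cells of $\widetilde K$ lie in $\widetilde L$, so the restriction $H^{2d}(\widetilde K/Z_2)\to H^{2d}(\widetilde L/Z_2)$ is injective. Hence $\eu_{2d}(\widetilde K)=0$.
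\end{proof}

\end{document}
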